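\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Coarsest Stabilizing Quantizers for Multi-Input Linear Systems: A Singular Value Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how sparse the set of control values of a stabilizing state feedback can be for a discrete-time linear plant with several inputs. Elia and Mitter solved this problem for one input and quadratic Lyapunov functions. Two classes of Lyapunov functions are treated here. For quadratic functions, we determine the smallest quantization density exactly, for any number of inputs, whenever the unstable eigenvalues have geometric multiplicity one. It equals $2/\ln\frac{M+1}{M-1}$, where $M$ is the Mahler measure of the plant. For all other stabilizable plants, a scalar integral gives the smallest density up to a factor $O(\ell\ln^2\ell)$, where $\ell$ is the largest such multiplicity, and an exact formula would also give the optimal sphere covering density in dimension $\ell$. For arbitrary norms as Lyapunov functions, we prove that the same lower bound $2/\ln\frac{M+1}{M-1}$ holds. Thus neither additional inputs nor nonquadratic norms allow a quantizer coarser than the single-input logarithmic one. A design procedure is included.
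\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{digital} controller selects its action from a discrete set. Far from the equilibrium a rough action suffices, while near it the action must be fine. A natural measure of the precision that stabilization requires is therefore the number of control values per unit of logarithmic scale, called the quantization density. Minimizing it is the memoryless counterpart of the minimum data rate problem \cite{nair}.

The basic result is due to Elia and Mitter \cite{elia}. For a single-input plant, the coarsest quantizer that decreases a quadratic Lyapunov function is logarithmic. The best ratio of consecutive levels is $(M+1)/(M-1)$, where $M$ is the product of the magnitudes of the unstable eigenvalues.

The problem is harder with several inputs, because the control values may be placed anywhere in a higher-dimensional space. The work closest to ours is that of Elia and Frazzoli \cite{frazzoli}. They derived a lower bound on the density for two inputs and used it to compare planar sets of control values with sets confined to a line, to the advantage of the latter. Kao and Venkatesh \cite{kao} studied multi-input quantizer designs. Haimovich and Seron treated control values confined to a line \cite{hs05} and constructed multivariable quantizers of finite density \cite{hs08}. In \cite{fu,qiu}, each input has its own logarithmic quantizer and the cost is measured input by input, which is a different problem. Nonquadratic Lyapunov functions have also been used to reduce conservatism in the analysis of quantized loops \cite{gao}. To our knowledge, the smallest density for a general number of inputs has remained unknown. So has the question whether a nonquadratic norm can lower it.

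Our starting point is an idea of Jin, Li, Hara, and Chen \cite{jin}, developed for linear coding over parallel Gaussian channels. In coordinates normalized by a Riccati solution, the system matrix keeps its eigenvalues, and its singular values become the demands placed on the channel. Majorization then decides which demands are possible and which are cheapest. We apply this idea to the Lyapunov matrix of a quantized loop. The missing ingredient is the price of a list of singular values in terms of density, which we obtain from an exact integral identity.

The contributions are as follows.

First, for quadratic Lyapunov functions we find the smallest density for any number of inputs, provided that the unstable eigenvalues have geometric multiplicity one. We claim no novelty for this conclusion with one or two inputs.

Second, for every stabilizable plant we determine the smallest density up to a factor that depends only on the largest geometric multiplicity. We show that this factor cannot be removed.

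Third, we prove the sharp lower bound for every norm used as a Lyapunov function, through a volume inequality for convex bodies.

Section~\ref{sec:problem} states the problems and Section~\ref{sec:prelim} collects known tools. Sections~\ref{sec:quad} and~\ref{sec:norm} contain the results, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} concludes.

\section{Problem Formulation}\label{sec:problem}
Consider the plant
\begin{equation}
x(k+1)=Ax(k)+Bu(k),
\end{equation}
where $A\in\mathbb R^{n\times n}$ and $B\in\mathbb R^{n\times m}$. Throughout, $(A,B)$ is stabilizable, $B$ has full column rank, and $A$ has at least one antistable eigenvalue. An eigenvalue $\lambda$ is called unstable if $|\lambda|\ge1$ and antistable if $|\lambda|>1$. The Euclidean norm is denoted by $|\cdot|$ and the transpose by a prime.

The density of a subset $\mathcal U$ of a Euclidean space is
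\begin{equation}\label{eq:density}
\limsup_{T\to\infty}\frac{N(T)}{2T},
\end{equation}
where $N(T)=\#\{u\in\mathcal U: e^{-T}\le|u|\le e^T\}$. Injective linear maps preserve the density. If $F$ is a finite set of nonzero vectors, then $\bigcup_{k\in\mathbb Z}e^{kT}F$ has density at most $\#F/T$. The logarithmic set $\{\pm\beta^k:k\in\mathbb Z\}$ with $\beta>1$ has density $2/\ln\beta$, in agreement with \cite{elia}.

A quantizer is a map $q:\mathbb R^n\to\mathbb R^m$ with countable range and $q(0)=0$. Its density is that of its range. No symmetry, scale invariance, or regularity is assumed. We say that $q$ decreases a function $V$ if
\[
V(Ax+Bq(x))<V(x)\quad\text{for all }x\ne0 .
\]
We consider two problems.
\begin{itemize}
\item \textbf{Problem 1:} Find the infimum $\eta_{\rm Q}$ of the densities of quantizers that decrease $x'Px$ for some $P>0$.
\item \textbf{Problem 2:} Find the infimum $\eta_{\rm N}$ of the densities of quantizers that decrease some norm on $\mathbb R^n$.
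\end{itemize}
Clearly $\eta_{\rm N}\le\eta_{\rm Q}$. The answers involve the Mahler measure
\[
M=\prod_{i=1}^n\max\{1,|\lambda_i(A)|\}>1
\]
and the largest geometric multiplicity $\ell$ of an unstable eigenvalue of $A$. The case $\ell=1$ includes all plants with distinct eigenvalues.

\section{Preliminaries}\label{sec:prelim}
\subsection{Majorization}
For $x,y\in\mathbb R^n$, write $x\preccurlyeq^{\rm w}y$ if, for every $k$, the sum of the $k$ smallest entries of $x$ is at least the corresponding sum for $y$.

\begin{lemma}[\cite{marshall}]\label{lem:concave}
If $x\preccurlyeq^{\rm w}y$ and $f$ is increasing and concave on an interval containing all entries, then $\sum_if(x_i)\ge\sum_if(y_i)$.
\end{lemma}

\begin{lemma}[Weyl, see \cite{marshall}]\label{lem:weyl}
For a square matrix and every $k$, the product of the $k$ largest eigenvalue magnitudes is at most the product of the $k$ largest singular values.
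\end{lemma}

\subsection{Invariant Polynomials}
Let $\alpha_1,\dots,\alpha_n$ be the invariant polynomials of $A$, ordered so that $\alpha_{i+1}$ divides $\alpha_i$. Every minor of $zI-A$ of order at least $n-j$ is divisible by $\alpha_{j+1}\cdots\alpha_n$ \cite{gantmacher}. Let $M_i$ be the product of $\max\{1,|\lambda|\}$ over the roots $\lambda$ of $\alpha_i$, counted with multiplicity. Then $M_i=1$ for $i>\ell$, and $M=M_1\cdots M_\ell$. Put
\[
\bm M=(M_1,\dots,M_\ell).
\]
The continuous-time analogues of $\ln M_i$ appear in the majorization condition of \cite{chen}.

\begin{lemma}[{\cite[Theorem 1.2]{wonham}}]\label{lem:wonham}
Let $(A_u,B_u)$ be controllable, and let $A_u$ have $\ell$ nonconstant invariant polynomials. There are state coordinates and a matrix $G$ with $\ell$ columns such that $A_u=\diag\{A_1,\dots,A_\ell\}$ and $B_uG=[b_{ij}]$ is block upper triangular. Here the characteristic polynomial of $A_i$ is the $i$th invariant polynomial of $A_u$, and each single-input pair $(A_i,b_{ii})$ is controllable.
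\end{lemma}

\subsection{Coverings}
\begin{lemma}[\cite{lovasz}]\label{lem:lovasz}
Let nonnegative weights with total $W$ be assigned to subsets of a finite set, each subset having at most $\Delta\ge1$ elements. If every element lies in subsets of total weight at least one, then at most $(1+\ln\Delta)W$ of these subsets suffice to cover the set.
\end{lemma}

Let $\Theta_r$ be the least density of a covering of $\mathbb R^r$ by equal balls. The least number $n_T(t)$ of balls of radius $t$ that cover the shell
\[
\Omega_T=\{y\in\mathbb R^r:1\le|y|\le e^T\}
\]
satisfies
\begin{equation}\label{eq:theta}
\lim_{t\to0}t^r n_T(t)=\Theta_r(e^{rT}-1).
\end{equation}
It is known that $\Theta_2=2\pi/\sqrt{27}$ and that $\Theta_r$ is at least a constant multiple of $r$ \cite{rogers}.

\section{Quantization With Quadratic Lyapunov Functions}\label{sec:quad}
\subsection{Main Result}
For $s\in[1,\infty)^r$ with at least one entry above one, define
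\begin{equation}\label{eq:J}
J(s)=\frac12\int_1^\infty\prod_{i=1}^r\bigl(1+\tau(s_i^2-1)\bigr)^{-1/2}\,\frac{d\tau}{\tau}.
\end{equation}
Entries equal to one do not affect $J$. For $r=1$, integration gives $J(s)=\artanh(1/s)=\frac12\ln\frac{s+1}{s-1}$.

\begin{theorem}\label{thm:quad}
There is an absolute constant $C$ such that every plant satisfies
\begin{equation}\label{eq:main}
\frac1{J(\bm M)}\le\eta_{\rm Q}\le\frac{C\ell\ln^2(2\ell)}{J(\bm M)}.
\end{equation}
If $\ell=1$, the first inequality is an equality. If $M\ge2$, one factor $\ln(2\ell)$ can be omitted.
\end{theorem}

The proof and the design procedure are given in Section~\ref{sec:proof}. We first describe how $J$ depends on the distribution of its arguments.

\begin{proposition}\label{prop:J}
The following statements hold.
\begin{enumerate}
\item If $\ln s\preccurlyeq^{\rm w}\ln\bar s$, then $J(s)\le J(\bar s)$.
\item $J(s)\le\artanh(1/\prod_is_i)$, strictly if two entries of $s$ exceed one.
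\item $1/J(s)\ge\bigl(\prod_is_i\bigr)\sum_i(1-s_i^{-2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\tau\ge1$, the function $h\mapsto\ln(1+\tau(e^{2h}-1))$ has derivative $2\tau/(\tau-(\tau-1)e^{-2h})$. It is thus increasing and concave on $[0,\infty)$, and Lemma~\ref{lem:concave} gives 1). Statement 2) follows from
\begin{equation}\label{eq:subadd}
(1+\tau(a-1))(1+\tau(b-1))\ge1+\tau(ab-1)
\end{equation}
for $a,b,\tau\ge1$, where the two sides differ by $\tau(\tau-1)(a-1)(b-1)$. For 3), insert in \eqref{eq:J} the weighted arithmetic-geometric mean inequality $1+\tau(s_i^2-1)\ge s_i^2\tau^{1-s_i^{-2}}$.
\end{proof}

Theorem~\ref{thm:quad} and statement 2) give the following answer to Problem 1.

\begin{corollary}\label{cor:cyclic}
For any number of inputs,
\[
\eta_{\rm Q}\ge\frac{2}{\ln\frac{M+1}{M-1}}.
\]
Equality holds if $\ell=1$. The inequality is strict if an antistable eigenvalue has geometric multiplicity at least two.
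\end{corollary}

\begin{remark}
In \cite{jin}, spreading the instability evenly over equal subchannels saves power. Proposition~\ref{prop:J} shows that the density bound has the opposite preference: it is smallest when the instability is concentrated in as few singular values as possible. The invariant polynomials limit how far it can be concentrated.
\end{remark}

\subsection{Density and Sphere Covering}
The gap in \eqref{eq:main} for $\ell\ge2$ has a geometric cause.

\begin{proposition}\label{prop:sphere}
For $A=aI_\ell$ and $B=I_\ell$,
\[
\lim_{a\to\infty}\frac{\eta_{\rm Q}}{\ell a^\ell}
=\lim_{a\to\infty}\eta_{\rm Q}\,J(\bm M)=\Theta_\ell .
\]
\end{proposition}

The proof is in Appendix~\ref{app:cover}. It follows that the factor in the upper bound of \eqref{eq:main} must grow at least linearly in $\ell$, so it is optimal up to logarithms. It also follows that an exact formula for all plants would determine $\Theta_\ell$ in every dimension.

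\subsection{Proof of Theorem~\ref{thm:quad} and Quantizer Design}\label{sec:proof}
For $s\in(1,\infty)^r$, write $S=\diag\{s_1,\dots,s_r\}$. Define the cell of $d\in\mathbb R^r$ by
\[
E_d=\{z\in\mathbb R^r:|Sz+d|<|z|\}.
\]
Note that $E_0$ is empty. Let $v_r$ be the volume of the unit ball, and let
\[
\mu(dz)=\frac{dz}{r v_r|z|^r},\qquad\text{so that }\mu(\Omega_T)=T .
\]
The cells have different shapes, but they all have the same measure.

\begin{lemma}\label{lem:cell}
For every $d\neq0$, $\mu(E_d)=J(s)$.
\end{lemma}

\begin{proof}
Write $S^{-1}d=-\gamma e$ with $\gamma>0$ and $|e|=1$. Use the coordinates $z=(\gamma/t)\omega$, with $t>0$ and $|\omega|=1$. Then $\mu(dz)=d\omega\,dt/(rv_rt)$, where $d\omega$ is surface measure. Moreover, $z\in E_d$ if and only if $\xi:=\omega-te$ lies in the ellipsoid $\mathcal E=\{\xi:|S\xi|<1\}$.

Since $\mathcal E$ lies inside the unit ball, each $\xi\in\mathcal E$ comes from exactly one pair $(\omega,t)$. This pair satisfies
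\[
e'\omega=p:=\sqrt{1-|\xi|^2+(e'\xi)^2},\qquad t=p-e'\xi,
\]
and the volume elements are related by $d\xi=p\,d\omega\,dt$. Hence
\[
\mu(E_d)=\frac1{rv_r}\int_{\mathcal E}\frac{d\xi}{p(p-e'\xi)}
=\frac1{rv_r}\int_{\mathcal E}\frac{d\xi}{1-|\xi|^2},
\]
where the second equality averages the integrand over $\pm\xi$.

Let $g$ be a standard Gaussian vector in $\mathbb R^{r+2}$. Then $\zeta=(g_1,\dots,g_r)/|g|$ is uniform in the unit ball and independent of $|g|$, and $\mathbb E|g|^{-2}=1/r$. Put
\begin{align*}
Q&=|g|^2(1-|S^{-1}\zeta|^2)\\
&=g_{r+1}^2+g_{r+2}^2+\sum_{i=1}^r(1-s_i^{-2})g_i^2 .
\end{align*}
The substitution $\xi=S^{-1}\zeta$ gives $\mu(E_d)=\mathbb E[1/Q]/\det S$. Finally, $1/Q=\frac12\int_1^\infty e^{-(\tau-1)Q/2}d\tau$ and
\[
\mathbb E\,e^{-(\tau-1)Q/2}=\frac1\tau\prod_{i=1}^r\frac{s_i}{\sqrt{1+\tau(s_i^2-1)}},
\]
which yields \eqref{eq:J}.
\end{proof}

The next lemma restricts the singular values that a change of coordinates can produce.

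\begin{lemma}\label{lem:tails}
Let $Y$ be similar to $A$, with singular values $s_1\ge\dots\ge s_n$. Then, for $j=0,\dots,n-1$,
\[
\prod_{i>j}\max\{1,s_i\}\ge\prod_{i>j}M_i .
\]
\end{lemma}

\begin{proof}
Using the singular value decomposition, write $Y=Y_0+R$, where $R$ has rank at most $j$ and $Y_0$ has singular values $s_{j+1},\dots,s_n,0,\dots,0$. Expand
\[
\det(zI-Y_0)=\det\bigl((zI-Y)+R\bigr)
\]
in minors of $R$ and complementary minors of $zI-Y$. Only minors of $zI-Y$ of order at least $n-j$ contribute. Therefore $\alpha_{j+1}\cdots\alpha_n$ divides the characteristic polynomial of $Y_0$. Now apply Lemma~\ref{lem:weyl} to $Y_0$.
\end{proof}

For the construction, we turn the cells into balls. With $D=(S^2-I)^{1/2}$, expanding both sides shows that
\begin{equation}\label{eq:ball}
|Sz-DS^{-1}c|^2-|z|^2=|Dz-c|^2-|S^{-1}c|^2 .
\end{equation}
Call $\mathcal C\subset\mathbb R^r\setminus\{0\}$ an \emph{$s$-cover} if the closed balls with centers $c\in\mathcal C$ and radii $|S^{-1}c|$ cover $\mathbb R^r\setminus\{0\}$. An $s$-cover remains one when entries of $s$ are decreased. Let $\kappa(s)$ be the infimum of the densities of $s$-covers.

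\begin{lemma}\label{lem:design}
If $s_i>M_i$ for $i=1,\dots,\ell$, then $\eta_{\rm Q}\le\kappa(s)$.
\end{lemma}

\begin{proof}
Write $A=\diag\{A_u,A_s\}$, where $A_u$ contains the unstable eigenvalues, and partition $x$ and $B$ accordingly. Put the controllable pair $(A_u,B_u)$ in the form of Lemma~\ref{lem:wonham}, so that $|\det A_i|=M_i$. Fix $\rho>1$ with $|\det(\rho A_i)|<s_i$ for all $i$.

For $\delta>0$, multiply the $i$th block of the state by $\delta^{-i}$ and the $j$th column of $G$ by $\delta^j$. This leaves $A_u$ unchanged and turns $B_uG$ into $B_\delta=[\delta^{j-i}b_{ij}]$. Its limit $B_0$ is block diagonal. For each $\delta\ge0$, the matrix $B_\delta$ has rank $\ell$, and the equation
\begin{equation}\label{eq:stein}
\rho^2A_uXA_u'=X+B_\delta B_\delta'
\end{equation}
has a unique solution $X>0$, which is continuous in $\delta$. The matrix $Y=\rho X^{-1/2}A_uX^{1/2}$ satisfies
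\[
YY'=I+X^{-1/2}B_\delta B_\delta'X^{-1/2}.
\]
It therefore has a singular value decomposition $Y=[\,U_1\ U_2\,]\diag\{\bar S,I\}W'$, where $\bar S$ has $\ell$ diagonal entries $\bar s_i>1$ and $U_1$ has the same range as $X^{-1/2}B_\delta$. At $\delta=0$, each diagonal block of $Y$ has exactly one singular value different from one, so $\bar s_i=|\det(\rho A_i)|$. Fix $\delta>0$ so small that $\bar s_i<s_i$ for all $i$.

Let $\mathcal C$ be an $s$-cover, hence an $\bar s$-cover, and put $\bar D=(\bar S^2-I)^{1/2}$. Given $x$, let $z$ consist of the first $\ell$ entries of $W'X^{-1/2}x_u$. Choose $c\in\mathcal C$ with $|\bar Dz-c|\le|\bar S^{-1}c|$, or $c=0$ if $z=0$. Let $q(x)$ be the unique $u$ in the range of $G$ with
\begin{equation}\label{eq:control}
\rho X^{-1/2}B_uu=-U_1\bar D\bar S^{-1}c .
\end{equation}
The map $c\mapsto u$ is linear and injective, so the density of $q$ is at most that of $\mathcal C$. For $V_u(x_u)=x_u'X^{-1}x_u$, identity \eqref{eq:ball} gives
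\begin{align*}
\rho^2V_u(A_ux_u+B_uu)-V_u(x_u)
&=|\bar Dz-c|^2-|\bar S^{-1}c|^2\\
&\le0 .
\end{align*}
Also $(1-1/\bar s_\ell)|c|\le|\bar Dz|$, so $|q(x)|$ is at most a constant times $|x_u|$. Since $A_s$ is stable, there are a positive definite quadratic form $V_s$ and a constant $C_1$ with
\[
V_s(A_sx_s+B_sq(x))\le V_s(x_s)-|x_s|^2+C_1|x_u|^2 .
\]
Thus $q$ decreases $V_u+\epsilon V_s$ for small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We first prove the lower bound. Suppose that $q$ decreases $x'Px$, and put $Y=P^{1/2}AP^{-1/2}$. Let $s_1\ge\dots\ge s_r$ be the singular values of $Y$ that exceed one. There is at least one, since $M>1$. Let $U_1,W_1$ contain the corresponding singular vectors, so that $YW_1=U_1S$.

For $z\in\mathbb R^r\setminus\{0\}$, the control value $u=q(P^{-1/2}W_1z)$ satisfies
\[
|U_1Sz+P^{1/2}Bu|<|z| .
\]
Multiplying the vector on the left by $U_1'$ shows that $z\in E_{d(u)}$, where $d(u)=U_1'P^{1/2}Bu$. The triangle inequality gives
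\[
(s_r-1)|z|<|P^{1/2}Bu|<(s_1+1)|z| .
\]
As $B$ is injective, $\bigl|\ln|u|-\ln|z|\bigr|\le T_0$ for a constant $T_0$. The shell $\{z:\bigl|\ln|z|\bigr|\le T-T_0\}$ is thus covered by $N(T)$ cells, with $N(T)$ as in \eqref{eq:density}. Lemma~\ref{lem:cell} gives
\[
N(T)J(s)\ge2(T-T_0),
\]
so the density of $q$ is at least $1/J(s)$. Pad $s$ and $\bm M$ with ones to length $n$. Lemma~\ref{lem:tails} states that $\ln s\preccurlyeq^{\rm w}\ln\bm M$, and Proposition~\ref{prop:J} gives $J(s)\le J(\bm M)$.

Next let $\ell=1$. For $s>M$, the set $\{\pm(\frac{s+1}{s-1})^k:k\in\mathbb Z\}$ is an $s$-cover of density $1/J(s)$. Apply Lemma~\ref{lem:design} and let $s\downarrow M$ to obtain equality.

It remains to prove the upper bound for general $\ell$. Lemma~\ref{lem:design} and Lemma~\ref{lem:cover} (Appendix~\ref{app:cover}), with $s\downarrow\bm M$, give
\begin{equation}\label{eq:upper}
\eta_{\rm Q}\le\frac{1+2\ell\ln(2\ell+2)}{J((1+1/\ell)\bm M)} .
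\end{equation}
Put $F(\tau)=\prod_i(1+\tau(M_i^2-1))$ and $J_1=\frac12\int_1^2F(\tau)^{-1/2}d\tau/\tau$. Apply \eqref{eq:subadd} with $a=(1+1/\ell)^2$ and $b=M_i^2$. Since $1+\tau(a-1)\le a^\tau\le a^2$ for $1\le\tau\le2$, the denominator in \eqref{eq:upper} is at least $a^{-\ell}J_1\ge e^{-2}J_1$. We distinguish three cases.

\emph{Case 1: $M\ge2$.} The polynomial $F$ is convex on $[0,\infty)$, with $F(0)=1$ and $F(\tau)\ge4$ for $\tau\ge1$. Hence $F(2\tau)\ge2F(\tau)-1\ge\frac74F(\tau)$ for $\tau\ge1$. Summing over dyadic intervals gives $J(\bm M)\le J_1/(1-2/\sqrt7)\le5J_1$. By \eqref{eq:upper}, $\eta_{\rm Q}J(\bm M)=O(\ell\ln(2\ell))$.

In the other two cases $M<2$, and Proposition~\ref{prop:J} gives
\begin{equation}\label{eq:smallM}
J(\bm M)\le\frac12\ln\frac{M+1}{M-1}\le\frac12\ln\frac3{\ln M}.
\end{equation}

\emph{Case 2: $(4\ell)^{-2}\le\ln M<\ln2$.} On $[1,2]$ we have $F(\tau)\le M^{2\tau}\le16$, so $J_1\ge(\ln2)/8$ and $\eta_{\rm Q}=O(\ell\ln(2\ell))$. By \eqref{eq:smallM}, $J(\bm M)\le\frac12\ln(48\ell^2)$, and \eqref{eq:main} follows.

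\emph{Case 3: $\ln M<(4\ell)^{-2}$.} Choose $a>M$ with $\ln a<(4\ell)^{-2}$, and put $\beta=1/(2\ell\ln a)>2/\sqrt{\ln a}$. We claim that the vectors $\pm\beta^ke_i$, with $e_i$ the coordinate vectors, form an $(a,\dots,a)$-cover. Given $y\ne0$, we may assume by symmetry that $y_i\ge|y|/\sqrt\ell$ for some $i$. The ball with center $te_i$ contains $y$ if
\[
|y|^2-2ty_i+t^2(1-a^{-2})\le0 .
\]
This holds for $|y|^2/y_i\le t\le y_i/(1-a^{-2})$. Since $1-a^{-2}\le2\ln a$, these endpoints have ratio at least $\beta$, which proves the claim. Lemma~\ref{lem:design} gives $\eta_{\rm Q}\le2\ell/\ln\beta$. Letting $a\downarrow M$ and using \eqref{eq:smallM}, we get $\eta_{\rm Q}\le2\ell/J(\bm M)$.
\end{proof}

The proof gives the following design procedure.
\begin{enumerate}
\item Select $\ell$ input directions by Lemma~\ref{lem:wonham}.
\item Solve \eqref{eq:stein} with $\rho$ close to one and $\delta$ small, and compute the singular value decomposition of $Y$.
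\item Choose an $\bar s$-cover. For $\ell=1$, take the logarithmic set with ratio $(\bar s_1+1)/(\bar s_1-1)$.
\item At each step, select a ball that contains $\bar Dz$ and apply the control \eqref{eq:control}.
\end{enumerate}

\section{Quantization With General Norms}\label{sec:norm}
\subsection{Main Result}
Norms include the symmetric polyhedral Lyapunov functions. They also certify every exponentially stable linear difference inclusion \cite{molchanov}, which quadratic functions do not. One might therefore expect them to admit coarser quantizers. For $\ell=1$ they do not.

\begin{theorem}\label{thm:norm}
For every plant and any number of inputs,
\[
\eta_{\rm N}\ge\frac{2}{\ln\frac{M+1}{M-1}}.
\]
If $\ell=1$, equality holds and $\eta_{\rm N}=\eta_{\rm Q}$.
\end{theorem}

\begin{remark}
A prescribed decay rate $\|x(k+1)\|<\alpha\|x(k)\|$ is covered by applying Theorems~\ref{thm:quad} and~\ref{thm:norm} to $(A/\alpha,B/\alpha)$, provided that this pair meets the standing assumptions.
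\end{remark}

\subsection{A Volume Inequality}
A general norm has no singular value decomposition, and its cells need not have equal measure. What survives is the product of the singular values, as a ratio of volumes. The following inequality takes the place of Lemma~\ref{lem:cell}.

\begin{lemma}\label{lem:volume}
Let $K\subset\mathbb R^r$ be a compact convex set with nonempty interior, and let $e_1,\dots,e_N$ be any unit vectors. For $y\notin K$, put
\[
\phi_j(y)=\frac12\int_{\mathbb R}\mathbf 1_K(y-te_j)\frac{dt}{|t|},\qquad
\Phi=\frac1N\sum_{j=1}^N\phi_j .
\]
Then, for every $\beta>0$,
\[
\vol\{y\notin K:\Phi(y)\ge\beta\}\le(\coth\beta-1)\vol K .
\]
\end{lemma}

For $N=1$ equality holds, by an elementary case of the Stein--Weiss formula for the Hilbert transform of an indicator \cite{stein}. The lemma says that mixing directions never does better. The convexity step below was suggested by the monotonicity of unions of translates under dilation of their centers \cite{rehder}.

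\begin{proof}
Call $j$ active at $y\notin K$ if the line $y+\mathbb Re_j$ meets $K$. In that case, choose $\tilde e_j=\pm e_j$ so that $y-t\tilde e_j\in K$ exactly for $t\in[a_j,b_j]$, with $0<a_j\le b_j$. Then $\phi_j(y)=\frac12\ln(b_j/a_j)$. Let $w_j(y)=b_j-a_j$ be the length of this chord. For inactive $j$, we have $\phi_j(y)=0$, and we set $w_j(y)=0$.

Let $j$ be active at $y$, and let $\bar y=y+h\tilde e_j$ with $h>0$. If $\bar y-c\in K$ and $t\in[a_j,b_j]$, then convexity gives
\[
y-\frac{t}{t+h}\,c=\frac{t}{t+h}(\bar y-c)+\frac{h}{t+h}(y-t\tilde e_j)\in K .
\]
Suppose that $i$ is active at $\bar y$. Apply this with $\bar y-c$ at the near end of its chord and $t=a_j$, and then at the far end with $t=b_j$. We obtain
\begin{equation}\label{eq:step}
\phi_i(y)\ge\phi_i(\bar y)+\frac12\ln\frac{1+h/a_j}{1+h/b_j}.
\end{equation}
If $i$ is inactive at $\bar y$, then $\phi_i(y)\ge0=\phi_i(\bar y)$. Hence $\Phi$ is nonincreasing as one moves away from $K$ along a line parallel to $e_j$ that meets $K$.

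Almost every $y\notin K$ lies on the boundary of none of the convex cylinders $K+\mathbb Re_j$. Near such a point the active indices do not change, each $a_j$ is convex, and each $b_j$ is concave. Thus all $\phi_j$ are differentiable at almost every such point. Fix one, and let $k$ be the number of active indices there. Summing \eqref{eq:step} over the active $i$ and letting $h\downarrow0$ gives, for each active $j$,
\[
w_j\,|\partial_{e_j}\Phi|\ge\frac kN\,\frac{(b_j-a_j)^2}{2a_jb_j}=\frac{2k}N\sinh^2\phi_j .
\]
The Cauchy--Schwarz inequality over the $k$ active indices, followed by Jensen's inequality, yields
\begin{align}
\frac1N\sum_jw_j|\partial_{e_j}\Phi|
&\ge2\Bigl(\frac1N\sum_j\sinh\phi_j\Bigr)^2\notag\\
&\ge2\sinh^2\Phi .\label{eq:pointwise}
\end{align}

Let $L=\{y\notin K:\Phi(y)\ge\beta\}$. By \eqref{eq:pointwise},
\[
\vol L\le\frac1{2N}\sum_j\int_Lw_j\,|\partial_{e_j}\coth\Phi|\,dy .
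\]
Evaluate the $j$th integral along lines parallel to $e_j$. On each line, $w_j$ is constant. If the line meets $K$, its part outside $K$ consists of two half-lines. On each of them $\coth\Phi$ is monotone, with values in $[1,\coth\beta]$ within $L$. The line therefore contributes at most $2w_j(\coth\beta-1)$. The integral of $w_j$ over all these lines is $\vol K$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}
Suppose that $q$ has finite density and decreases the norm $\|\cdot\|$. Let $\pi:\mathbb R^n\to\mathbb R^r$ be the quotient map by the sum of the generalized eigenspaces of $A$ with $|\lambda|\le1$. The induced matrix $\bar A$ has $|\det\bar A|=M$. Let $K$ be the image of the unit ball under $\pi$, and fix $\epsilon>0$ with $(1+\epsilon)^r<M$.

Take $y\in\bar AK\setminus(1+\epsilon)K$ and $t>0$. Choose $x$ with $\pi x=t\bar A^{-1}y$ and $\|x\|\le t$, and let $u=q(x)$. Since $\|Ax+Bu\|<t$, we have
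\begin{equation}\label{eq:member}
y+t^{-1}\pi Bu\in K .
\end{equation}
As $K$ is symmetric and $y\notin(1+\epsilon)K$, it follows that $\pi Bu\notin\epsilon tK$. Hence $\pi Bu\ne0$ and $\epsilon t\le\|Bu\|\le(1+\|A\|)t$. Thus $\bigl|\ln|u|-\ln t\bigr|\le T_0$, with $T_0$ independent of $y$ and $t$.

For $T>T_0$, list the control values with $e^{-T}\le|u|\le e^T$ and $\pi Bu\ne0$. Let $e_1,\dots,e_N$ be the corresponding unit vectors $\pi Bu/|\pi Bu|$, so that $N\le N(T)$. Every $t$ with $|\ln t|\le T-T_0$ satisfies \eqref{eq:member} for a listed value. Integrate with respect to $dt/t$, which is invariant under scaling and inversion, to obtain
\[
\sum_{j=1}^N\int_0^\infty\mathbf 1_K(y+te_j)\frac{dt}t\ge2(T-T_0).
\]
The same holds for $-y$. Averaging the two inequalities and using $K=-K$ gives
\[
\Phi(y)\ge\frac{2(T-T_0)}{N(T)}\quad\text{on }\bar AK\setminus(1+\epsilon)K .
\]
This set has volume at least $(M-(1+\epsilon)^r)\vol K$. By Lemma~\ref{lem:volume},
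\[
M_\epsilon:=M+1-(1+\epsilon)^r\le\coth\frac{2(T-T_0)}{N(T)} .
\]
Letting $T\to\infty$ shows that the density of $q$ is at least $1/\artanh(1/M_\epsilon)$. The lower bound follows as $\epsilon\downarrow0$. For $\ell=1$, equality follows from $\eta_{\rm N}\le\eta_{\rm Q}$ and Corollary~\ref{cor:cyclic}. \hfill$\square$

\section{Numerical Examples}\label{sec:examples}
\subsection{Distinct Eigenvalues}
Let $A=\diag\{2,3,4\}$ and $B=I$. Then $M=24$, $\ell=1$, and
\[
\eta_{\rm N}=\eta_{\rm Q}=\frac2{\ln(25/23)}\approx23.99 .
\]
This value is approached by control values on the line through $(1,1,1)'$. As $\rho\downarrow1$, the solution of \eqref{eq:stein} for this input vector tends to
\[
X=\begin{bmatrix}1/3&1/5&1/7\\1/5&1/8&1/11\\1/7&1/11&1/15\end{bmatrix},
\]
and the singular values tend to $(24,1,1)$. Since the plant is decoupled, a diagonal Lyapunov matrix may look more natural. It gives the singular values $(4,3,2)$. By the lower bound proof and statement 3) of Proposition~\ref{prop:J}, every quantizer for such a matrix has density above $61.8$.

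\subsection{A Repeated Eigenvalue}
Let $B=I$ and $A=\begin{bmatrix}2&\gamma\\0&2\end{bmatrix}$. For every $\gamma\ne0$ we have $\ell=1$ and $\eta_{\rm Q}=2/\ln(5/3)\approx3.92$. For $\gamma=0$ we have $\bm M=(2,2)$ and $J(\bm M)=\frac12\ln\frac43$, so $\eta_{\rm Q}\ge6.95$. The smallest density is therefore not determined by the eigenvalues alone, and it is not continuous in $A$.

\section{Conclusion}\label{sec:conclusion}
We determined the smallest quantization density for multi-input plants whose unstable eigenvalues have geometric multiplicity one. It equals the single-input value, both for quadratic Lyapunov functions and for arbitrary norms. For higher multiplicities we did not obtain an exact value. There the quadratic problem is solved up to a factor $O(\ell\ln^2\ell)$, and an exact solution would include the sphere covering problem. For general norms and $\ell\ge2$, we have only the lower bound of Theorem~\ref{thm:norm} and the upper bound of Theorem~\ref{thm:quad}.

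\appendices
\section{Covering Estimates}\label{app:cover}
The next proof combines a net with Lemma~\ref{lem:lovasz}, a method used for geometric coverings in \cite{naszodi}. Lemma~\ref{lem:cell} supplies the weights, with the roles of states and control values exchanged.

\begin{lemma}\label{lem:cover}
For $s\in(1,\infty)^r$ and $\hat s=(1+1/r)s$,
\[
\kappa(s)\le\frac{1+2r\ln(2r+2)}{J(\hat s)} .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/(2r+2)$, so that $\hat S:=\diag\{\hat s_i\}=S/(1-2\epsilon)$. The function $\nu(y)=|S^{-1}y|$ is $1$-Lipschitz. Choose points $y\in\Omega_T$ one at a time, each outside the closed balls of radius $\epsilon\nu(\bar y)$ around the earlier points $\bar y$. The process ends with a finite set $\mathcal N$ whose balls cover $\Omega_T$.

For $c\ne0$, let
\[
\mathcal N_c=\{y\in\mathcal N:|y-c|<(1-2\epsilon)\nu(c)\}.
\]
Every $y\in\mathcal N_c$ satisfies $2\epsilon\nu(c)<\nu(y)<2\nu(c)$. By the upper bound, the ball of radius $\epsilon\nu(y)$ around $y$ lies in the ball of radius $\nu(c)$ around $c$. By the lower bound, the points of $\mathcal N_c$ are more than $2\epsilon^2\nu(c)$ apart. Comparing volumes gives $\#\mathcal N_c\le\epsilon^{-2r}$.

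Write $c=\hat Sz$. For $y\in\mathcal N$, we have $y\in\mathcal N_c$ if and only if $|\hat Sz-y|<|z|$. By Lemma~\ref{lem:cell}, the set of such $z$ has measure $J(\hat s)$. It lies in the shell
\[
\frac1{\max_i\hat s_i+1}\le|z|\le\frac{e^T}{\min_i\hat s_i-1},
\]
whose measure is $T+T_1$ with $T_1$ independent of $T$. Give each subset of $\mathcal N$ a weight equal to $1/J(\hat s)$ times the measure of the set of $z$ in this shell for which $\mathcal N_{\hat Sz}$ is that subset. Each element of $\mathcal N$ then receives total weight one. Lemma~\ref{lem:lovasz} provides at most
\[
\bigl(1+2r\ln(1/\epsilon)\bigr)\frac{T+T_1}{J(\hat s)}
\]
centers $c$ whose sets $\mathcal N_c$ cover $\mathcal N$. Their balls of radius $\nu(c)$ cover $\Omega_T$. Dilating these centers by all $e^{kT}$, $k\in\mathbb Z$, gives an $s$-cover. Divide the count by $T$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
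Write $\kappa_a=\kappa(a,\dots,a)$ in dimension $\ell$. Here $P^{1/2}AP^{-1/2}=aI$ for every $P>0$. By \eqref{eq:ball}, an invertible linear map takes the nonzero values of any admissible quantizer to an $(a,\dots,a)$-cover. Together with Lemma~\ref{lem:design}, this gives $\kappa_a\le\eta_{\rm Q}\le\kappa_{a+1}$.

Cover $\Omega_T$ by $n_T(t)$ balls of radius $t=1/(a+1)$. Each center satisfies $|c|\ge1-t$, that is, $|c|/a\ge t$. Dilation gives
\[
\kappa_a\le\frac1T\,n_T\Bigl(\frac1{a+1}\Bigr).
\]
Conversely, if the ball with center $c$ and radius $|c|/a$ contains $y$, its radius is at most $|y|/(a-1)$. The norms of its points differ by a factor at most $(a+1)/(a-1)$. For large $a$ it therefore meets at most one of the shells $e^{k(T+T^2)}\Omega_T$, $k\in\mathbb Z$. Counting the balls that meet each shell gives
\[
\kappa_a\ge\frac1{T+T^2}\,n_T\Bigl(\frac{e^T}{a-1}\Bigr).
\]
Let $a\to\infty$ and then $T\to0$. By \eqref{eq:theta}, $\kappa_a/a^\ell\to\ell\Theta_\ell$. Finally, dominated convergence in \eqref{eq:J} gives $a^\ell J(a,\dots,a)\to1/\ell$.
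\end{proof}

\end{document}
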